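\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Exact Compression of Privacy Mechanisms\\ via Information Density Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The output of a privacy mechanism can be compressed by simulating the mechanism with randomness shared between a user and a server. The best known general method for exact simulation more than doubles the parameter in a pure differential privacy guarantee. This paper determines when the factor of two is necessary. In the local model it is not: every $\eps$-locally private mechanism can be simulated exactly at privacy level $\eps'=(1+\eta)\eps$, for any $\eta\in(0,1]$. We show that the optimal message entropy is $I+\cL e^{\cL-\eps'}$ up to an additive $\log(1+I)+2\log(1/\eta)+10$, where $I$ is the mutual information and $\cL$ is the maximal leakage. We also find the worst-case optimal fixed message length up to a constant number of bits. In the central model, by contrast, no factor below two is achievable in general. Finally, allowing a failure probability $\delta_0$ removes the factor in both models. The added length grows as $\log\log(1/\delta_0)$, which is the optimal order, whereas the previous bound for exact simulation grows faster than $1/\delta_0$.
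\end{abstract}

\begin{IEEEkeywords}
Privacy, channel simulation, information density, local differential privacy, maximal leakage, pointwise maximal cost.
\end{IEEEkeywords}

\section{Introduction}
Data collected from personal devices must be both protected and transmitted, and these requirements work against each other. \emph{Differential privacy} (DP)~\cite{dwork} and \emph{local differential privacy} (LDP)~\cite{kasi} protect a secret $X$ by replacing it with a randomized output $Y$. That output may reveal very little about $X$ and still take many bits to describe, or infinitely many if the noise is continuous.

\emph{Channel simulation} offers a remedy. If the user and the server share a random variable $S$, then a message $M$ of about $I(X;Y)$ nats lets the server produce a sample with exactly the prescribed conditional distribution~\cite{harsha,sfrl}. Exactness matters because every statistical property of the mechanism, such as unbiasedness, then survives compression. However, the server learns the pair $(M,S)$, which may reveal much more than $Y$. The privacy guarantee must therefore cover this pair.

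The state of the art for this problem is the \emph{Poisson private representation} (PPR) of Liu, Chen, \"Ozg\"ur, and Li~\cite{ppr}. For $\eta\in(0,1]$, it simulates any $\eps$-DP mechanism, local or central, with privacy parameter $2(1+\eta)\eps$ and expected length
\[
I(X;Y)+\log\big(1+I(X;Y)\big)+O(1/\eta).
\]
A factor of two also appears in the earlier approximate scheme of Shah et al.~\cite[Thm.~3.2]{shah}, and it remains in the recent work of Flamich et al.~\cite{flamich}. The factor is expensive: estimation errors typically scale as $\eps^{-2}$ for small $\eps$, so running a mechanism at half the budget requires four times as many users. To our knowledge, it has been open whether exact compression requires this loss.

\subsection{Motivations}
Our first goal is to decide this question. The following example shows where the factor comes from.

\begin{example}
Suppose $S$ lists $N$ candidate outputs, and the user selects one with probability proportional to its likelihood. Each likelihood is either $1$ or $e^\eps$. It may happen that input $x$ favors only the first candidate, while input $x'$ favors all the others. The first candidate is then selected with probability $e^\eps/(e^\eps+N-1)$ under $x$ and $1/(1+(N-1)e^\eps)$ under $x'$. The ratio tends to $e^{2\eps}$ as $N$ grows. Such lists are rare, but pure DP must hold for them too, and changing the selection rule on them changes the output distribution.
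\end{example}

Our second goal is to identify how much communication privacy itself costs. For both goals we build on an idea of Saeidian et al.~\cite{source}. They treat a lower bound on the information density as a privacy constraint in its own right, measured by \emph{pointwise maximal cost} (PMC), and describe LDP as the conjunction of this constraint with an upper bound, measured by \emph{pointwise maximal leakage} (PML). In compression, which they do not study, the two bounds play different roles. The upper bound governs how many candidates are needed. The lower bound leaves room to cancel the bias of a finite list exactly, and it also forces the user to send random messages.

\subsection{Contributions and Summary of the Main Results}
Section~\ref{sec:local} treats the local model. We introduce a \emph{ranking scheme} that simulates any $\eps$-LDP mechanism exactly and satisfies $\eps'$-LDP, for any $\eps'>\eps$. It needs at most $\lceil e^\eps/\zeta^2\rceil$ messages, whatever the alphabets, where
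\begin{equation}\label{eq:zeta}
\zeta\coloneqq\frac{e^{\eps'}-e^{\eps}}{e^{\eps'}-1}.
\end{equation}
This number is optimal in the worst case up to a constant factor (Theorem~\ref{thm:fixed}).

Our main result concerns variable-length messages. For $\eps'=(1+\eta)\eps$, Theorem~\ref{thm:main} shows that the optimal cost for \emph{every} mechanism and prior is
\[
I(X;Y)+\cL\, e^{\cL-\eps'}
\]
up to logarithmic terms, where $\cL$ is the maximal leakage. The second term is the price of privacy, and its worst-case value is $1/(e\eta)$. Thus we halve the privacy parameter of PPR while keeping a length bound of the same form.

Section~\ref{sec:beyond} goes beyond pure LDP. We construct $\eps$-DP mechanisms on databases whose mutual information vanishes, but whose simulation at any level $\eps'<2\eps$ takes a constant fraction of the uncompressed length (Theorem~\ref{thm:central}). Hence the factor of two in PPR is optimal for pure central DP. We then show that a failure probability $\delta_0$ removes the factor at a cost of order $\log\log(1/\delta_0)$ (Theorem~\ref{thm:approx}), and that this order is optimal. Table~\ref{tab:summary} collects the results.

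\begin{table}[t]
\caption{Exact simulation of general mechanisms. Overhead is the length beyond $I+\log(1+I)$, where $I=I(X;Y)$.}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\toprule
\textbf{Setting} & \textbf{PPR}~\cite{ppr} & \textbf{This paper}\\
\midrule
$\eps$-LDP & level $2(1+\eta)\eps$, overhead $O(1/\eta)$ & level $(1+\eta)\eps$, optimal overhead $(1+o(1))/(e\eta)$\\
$\eps$-LDP, fixed length & not covered & any level $\eps'>\eps$, $\Theta(e^\eps/\zeta^2)$ messages\\
Central $\eps$-DP & level $2(1+\eta)\eps$, overhead $O(1/\eta)$ & unbounded overhead at every level below $2\eps$\\
Level near $\eps$, failure probability $\delta_0$ & overhead $O(\delta_0^{-1}\log(1/\delta_0))$ & optimal overhead $\Theta(\log\log(1/\delta_0))$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Other Related Works}
General compressors for local randomizers go back to Bassily and Smith~\cite{bassily} and Bun, Nelson, and Stemmer~\cite{bun}. Feldman and Talwar~\cite{ft} essentially preserve $\eps$ by using a pseudorandom generator. None of these methods is exact. Shahmiri, Ling, and Li~\cite{dql} give an exact private simulation specific to the Laplace mechanism.

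The closest predecessor of our local scheme is the modified minimal random coding of Shah et al.~\cite{shah}. It preserves $\eps$, but it applies only to ``cap-based'' mechanisms, whose densities take two values, and it simulates them approximately. Several other ingredients have earlier sources. Refining a mechanism into one with two likelihood levels comes from the staircase mechanisms of~\cite{kov}. Favoring a fixed number of codewords is the $k$-closest encoding used for mean estimation in~\cite{isik}. The common component of an LDP mechanism is the basis of the privacy blanket~\cite{blanket}. Our index code uses the shared uniform variables, as does the ring toss code of Hill et al.~\cite{ring}, together with the power-law weights of Li and El Gamal~\cite{sfrl}. Finally, the scheme behind Theorem~\ref{thm:approx} is PPR with a different weight function. Its analysis uses concentration of the normalizer, as does~\cite[Thm.~3.3]{shah}, where a $\log\log(1/\delta_0)$ dependence is obtained for approximate simulation of pure LDP mechanisms.

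\section{Preliminaries}
\subsection{Notation and Assumptions}
Logarithms are natural, $[n]=\{1,\dots,n\}$, and $(z)_+=\max\{z,0\}$. All spaces are standard Borel, so conditional densities can be chosen jointly measurable. A mechanism is a kernel from $\cX$ to $\cY$, and we write $P_x$ for $P_{Y\mid X=x}$. Given a prior $P_X$, we assume that $P_x\ll P_Y$ for all $x$, which is automatic under LDP. We put $r_x=dP_x/dP_Y$, so that $\log r_x(y)$ is the information density, and $I=I(X;Y)$. Mechanisms that ignore their input need no communication and are excluded.

\subsection{Differential Privacy and Private Simulation}
Fix a symmetric neighbor relation on $\cX$. A mechanism satisfies $(\eps,\delta)$-DP if $P_x(\cA)\le e^\eps P_{x'}(\cA)+\delta$ for all neighbors $x,x'$ and all events $\cA$. We write $\eps$-DP when $\delta=0$. In the \emph{central} model, the inputs are databases, and neighbors differ by the replacement of one record. In the \emph{local} model, all pairs are neighbors, and we write $\eps$-LDP.

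\begin{definition}[Simulation]
A \emph{simulation} of $P_{Y\mid X}$ consists of a random variable $S$ independent of $X$, an encoder that draws a message $M$ from a pmf $p(\cdot\mid x,s)$ on a countable set, and a decoder $g$, such that $g(M,S)\sim P_x$ for every input $x$. The simulation satisfies a privacy guarantee if the mechanism $x\mapsto(M,S)$ does. We denote by $H^*(\eps')$ the infimum of $H(M\mid S)$ over all $\eps'$-LDP simulations.
\end{definition}

This is the privacy notion used in~\cite{ppr}. Any randomness of the decoder can be included in $S$. The best prefix code for $M$, chosen as a function of $S$, has expected length between $H(M\mid S)/\log2$ and $H(M\mid S)/\log 2+1$ bits.

When $\cY$ is finite, we may replace $M$ by $Y=g(M,S)$. This preserves privacy, and it increases neither $H(M\mid S)$ nor the number of messages used for a given $s$. We do so in Appendices~\ref{app:fixed}, \ref{app:slack}, and~\ref{app:central}.

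\subsection{Pointwise Maximal Leakage and Pointwise Maximal Cost}
For a countable $\cX$ and a prior with full support, PML~\cite{pml} and PMC~\cite{source} are
\[
\ell(X\to y)=\log\sup_x r_x(y),\qquad \Lambda(X\to y)=-\log\inf_x r_x(y).
\]
As shown in~\cite{source}, $\eps$-LDP bounds each of them by $\eps$, and bounds $\eps_1,\eps_2$ on the two imply $(\eps_1+\eps_2)$-LDP. This round trip also loses a factor of two. Outcome by outcome there is no loss, since $\eps$-LDP says precisely that $\ell(X\to y)+\Lambda(X\to y)\le\eps$ almost everywhere. We now change the reference measure so that one split of the budget works for all $y$.

For an LDP mechanism on arbitrary alphabets, let $\bar P$ be the least measure with $\bar P\ge P_x$ for all $x$. Its density $b=d\bar P/dP_Y$ is the essential supremum of the family $(r_x)$. As with any essential supremum, there is a countable set $\cX_0\subseteq\cX$ with $b=\sup_{x\in\cX_0}r_x$. Define
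\[
\beta\coloneqq\bar P(\cY),\qquad \cL\coloneqq\log\beta,\qquad \omega\coloneqq\bar P/\beta .
\]
In the countable case, $b(y)=e^{\ell(X\to y)}$ and $\cL$ is the \emph{maximal leakage} of Issa, Wagner, and Kamath~\cite{issa}. We keep this name in general.

\begin{lemma}\label{lem:envelope}
If the mechanism satisfies $\eps$-LDP, then $f_x\coloneqq dP_x/d\omega=\beta r_x/b$ satisfies $\beta e^{-\eps}\le f_x\le\beta$. Moreover, $0<\cL<\eps$.
\end{lemma}
\begin{IEEEproof}
The measure $e^\eps P_x$ dominates every $P_{x'}$, so $e^{-\eps}\bar P\le P_x\le\bar P$. Since $f_x$ has mean one under $\omega$, we get $\beta e^{-\eps}\le1\le\beta$. Equality on either side would force $P_x=\omega$ for all $x$.
\end{IEEEproof}

We choose versions of the densities for which these bounds hold everywhere.

\section{Simulating Locally Private Mechanisms}\label{sec:local}
Throughout this section, the mechanism satisfies $\eps$-LDP and $\eps'>\eps$. We first describe the scheme and a converse bound, and then derive the optimal message lengths.

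\subsection{The Ranking Scheme}
Define
\[
\gamma\coloneqq\beta e^{-\eps},\qquad \pi\coloneqq\frac{1-\gamma}{\beta-\gamma},\qquad \theta\coloneqq\beta\pi,\qquad \lambda\coloneqq e^{\eps'}-1 .
\]
Then $\gamma,\pi,\theta\in(0,1)$, and direct calculation gives
\begin{equation}\label{eq:identities}
1-\theta=\gamma(1-\pi),\qquad \theta-\pi=(e^\eps-1)\,\pi(1-\theta).
\end{equation}
Given integers $1\le J\le N$, let $K\sim\mathrm{Bin}(N,\pi)$ and
\[
F\coloneqq\frac{N\pi+\lambda\,\bE\min\{K,J\}}{N+\lambda J}.
\]
We call $(N,J)$ \emph{admissible} if $F\ge\theta$. In that case $\beta'\coloneqq F/\pi\ge\beta$ and $\gamma'\coloneqq(1-F)/(1-\pi)\in[0,\gamma]$. By the two bounds of Lemma~\ref{lem:envelope}, the function
\[
h_x\coloneqq\frac{f_x-\gamma'}{\beta'-\gamma'}
\]
takes values in $[0,1]$. Since $\pi\beta'+(1-\pi)\gamma'=1$, it satisfies
\begin{equation}\label{eq:h}
f_x=\beta'h_x+\gamma'(1-h_x),\qquad \int h_x\,d\omega=\pi,\qquad h_x\le f_x/\beta .
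\end{equation}

\begin{definition}[Ranking scheme]
Let $(N,J)$ be admissible. The shared randomness consists of independent $Z_1,\dots,Z_N\sim\omega$ and $U_1,\dots,U_N$ uniform on $(0,1)$. On input $x$, the encoder computes the scores $V_i=\min\{U_i/h_x(Z_i),1\}$. It forms the set $\cA$ of the $J$ indices with the smallest scores, breaking ties by index, and sends $M=m$ with probability
\[
\frac{1+\lambda\ind[m\in\cA]}{N+\lambda J}.
\]
The decoder outputs $Z_M$. An index $i$ is called \emph{marked} if $V_i<1$.
\end{definition}

\begin{lemma}\label{lem:exact}
The ranking scheme is an $\eps'$-LDP simulation, and $M$ is marked with probability $F$.
\end{lemma}
\begin{IEEEproof}
For every input and every value of $S$, each message has one of two fixed probabilities, whose ratio is $1+\lambda=e^{\eps'}$. This proves privacy.

Fix $x$. For $v\le1$ we have $\bP[Z_i\in dy,\,V_i<v]=v\,h_x(y)\,\omega(dy)$. Hence the number of marked indices is distributed as $K$. Moreover, given all the scores, $Z_i$ has $\omega$-density $h_x/\pi$ if $i$ is marked and $(1-h_x)/(1-\pi)$ otherwise. The message depends only on the scores and on private coins. As $\cA$ contains $\min\{K,J\}$ marked indices, $M$ is marked with probability $F$. Therefore $Z_M$ has density $Fh_x/\pi+(1-F)(1-h_x)/(1-\pi)$, which equals $f_x$ by~\eqref{eq:h}.
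\end{IEEEproof}

The whole effect of using a finite list is thus captured by the number $F$, which does not depend on $x$, and $h_x$ compensates for it in advance. It remains to find admissible pairs. The next lemma is proved in Appendix~\ref{app:admissible}.

\begin{lemma}\label{lem:admissible}
Let $\zeta$ be as in~\eqref{eq:zeta} and let $\kappa\coloneqq2+\log(1/\gamma)$.
\begin{enumerate}
\item If $N\ge\zeta^{-2}\min\{e^\eps,2\beta\kappa\}$, then $(N,J)$ is admissible for some $J$.
\item If $2\beta\kappa\le N\le\beta/(1-\zeta)$, then $(N,1)$ is admissible.
\end{enumerate}
\end{lemma}

\subsection{A Converse from the Lower Bound on the Information Density}
A private encoder must give some probability to every message that another input might use. This creates entropy that carries no information about $X$.

\begin{proposition}\label{prop:converse}
Every simulation uses at least $\beta$ messages, and every $\eps'$-LDP simulation satisfies
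\[
H(M\mid S)\ge I+\cL\,e^{\cL-\eps'}.
\]
\end{proposition}
\begin{IEEEproof}
Let $\bar p(m\mid s)=\sup_{x\in\cX_0}p(m\mid x,s)\le1$ and $B(s)=\sum_m\bar p(m\mid s)\ge1$. The measure
\[
\cB\mapsto\bE\sum_m\bar p(m\mid S)\,\ind[g(m,S)\in\cB]
\]
dominates $P_x$ for all $x\in\cX_0$, so it dominates $\bar P$. Hence $\bE B(S)\ge\beta$. The first claim follows because $B(s)$ is at most the number of messages.

Under $\eps'$-LDP, for every $x$ and almost every $s$, we have $p(m\mid x,s)\ge e^{-\eps'}\bar p(m\mid s)$ for all $m$. Thus $p(\cdot\mid x,s)$ is a mixture that gives weight $e^{-\eps'}B(s)$ to the pmf $\bar p(\cdot\mid s)/B(s)$. The atoms of this pmf are at most $1/B(s)$, so its entropy is at least $\log B(s)$. Concavity of entropy and Jensen's inequality give
\[
H(M\mid X,S)\ge e^{-\eps'}\,\bE[B(S)\log B(S)]\ge e^{-\eps'}\beta\log\beta .
\]
Finally, $H(M\mid S)-H(M\mid X,S)=I(X;M,S)\ge I$ by the independence of $X$ and $S$ and data processing.
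\end{IEEEproof}

\subsection{Fixed-length Messages}
\begin{theorem}\label{thm:fixed}
Let $0<\eps<\eps'$.
\begin{enumerate}
\item Every $\eps$-LDP mechanism has an $\eps'$-LDP simulation with
\[
\Big\lceil\zeta^{-2}\min\big\{e^\eps,\;2e^{\cL}(2+\eps-\cL)\big\}\Big\rceil
\]
messages.
\item There is an $\eps$-LDP mechanism on finite alphabets for which every $\eps'$-LDP simulation uses at least $e^\eps/(56\,\zeta^2)$ messages.
\end{enumerate}
\end{theorem}

Part (i) follows from Lemmas~\ref{lem:exact} and~\ref{lem:admissible}. Part (ii) is proved in Appendix~\ref{app:fixed}. For an individual mechanism, part (i) and Proposition~\ref{prop:converse} show that the optimal fixed length equals the maximal leakage up to logarithmic terms. When $\eps'=(1+\eta)\eps$, convexity gives $(e^\eps-1)/(e^{\eps'}-1)\le\eps/\eps'$, and therefore
\begin{equation}\label{eq:zeta_eta}
1/\zeta\le1+1/\eta .
\end{equation}

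\subsection{Variable-length Messages}
The mutual information can be much smaller than the maximal leakage. The ranking scheme still attains the bound of Proposition~\ref{prop:converse} up to logarithmic terms, once its message is encoded with the help of $S$.

\begin{theorem}\label{thm:main}
Let $\eta\in(0,1]$ and $\eps'=(1+\eta)\eps$. For every $\eps$-LDP mechanism and every prior,
\[
0\;\le\;H^*(\eps')-\Big(I+\cL\,e^{\cL-\eps'}\Big)\;\le\;\log(1+I)+2\log\frac1\eta+10 .
\]
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}. Since $\cL\le\eps$, the price of privacy obeys
\begin{equation}\label{eq:price}
\cL\,e^{\cL-\eps'}\le\eps e^{-\eta\eps}\le\frac1{e\eta}.
\end{equation}
A gap of order $\log(1+I)$ is unavoidable already for simulation without privacy~\cite{sfrl}. The other logarithmic term is also needed, with the same coefficient. See Appendix~\ref{app:slack} for the proof.

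\begin{proposition}\label{prop:slack}
Let $\eps=\log2$, so that $I$ and $\cL$ are at most $\log 2$. For every $\eta\in(0,1]$, there is an $\eps$-LDP mechanism with $H^*((1+\eta)\eps)\ge2\log(1/\eta)-10$ under every prior.
\end{proposition}

In particular, some slack is necessary: $H^*(\eps)$ is not bounded by any function of $\eps$.

\subsection{Examples}
\begin{example}[One byte per user]
For $\eps=1$ and $\eps'=1.1$, Theorem~\ref{thm:fixed} gives at most $134$ messages. Hence any $1$-LDP mechanism, such as PrivUnit~\cite{privunit} in any dimension, can be reproduced exactly from one byte at privacy level $1.1$. The guarantee of PPR for the same mechanism exceeds $2$.
\end{example}

\begin{example}[Generalized randomized response]
Let $\cX=\cY=[k]$, and let $P_x(y)$ be proportional to $e^\eps$ if $y=x$ and to $1$ otherwise. Then $\beta=ke^\eps/(e^\eps+k-1)$ and $I\le\eps e^\eps/(e^\eps+k-1)$. Take $\eps=1/\eta$ and let $k\to\infty$. Then $I\to0$, while $\cL e^{\cL-\eps'}\to1/(e\eta)$. By Theorem~\ref{thm:main} and~\eqref{eq:price}, the supremum of $H^*((1+\eta)\eps)-I-\log(1+I)$ over all $\eps$, all $\eps$-LDP mechanisms, and all priors is $(1+o(1))/(e\eta)$ as $\eta\to0$.
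\end{example}

\section{Central and Approximate Differential Privacy}\label{sec:beyond}
Central DP compares only neighboring databases. The densities $f_x$ need not lie in a common interval of ratio $e^\eps$, so Lemma~\ref{lem:envelope} is unavailable. We show that the answer then changes.

\subsection{Pure Differential Privacy}
\begin{theorem}\label{thm:central}
Let $0<\eps\le\eps'<2\eps$. There is a constant $c>0$ such that, for all large $n$, some $\eps$-DP mechanism on databases of $n$ records from a finite set has the following properties.
\begin{enumerate}
\item It has $n^2$ outputs, and every $P_x$ has relative entropy $O(1/n)$ from the uniform distribution. In particular, $I=O(1/n)$.
\item Under the uniform prior, every $(\eps',\delta)$-DP simulation with $0\le\delta\le e^{-n^3}$ has $H(M\mid S)\ge c\log n$.
\end{enumerate}
\end{theorem}

The proof, given in Appendix~\ref{app:central}, uses additive secret sharing. We hide the simulation's $n$ most likely outputs in a single database. Replacing the $i$-th record boosts the $i$-th of these outputs and erases all trace of the others. The encoder cannot tell the resulting databases from ordinary ones, and it cannot serve all of them while staying close to their common neighbor.

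\subsection{Approximate Differential Privacy}
The database just described depends on $S$, and any fixed database is very unlikely to play this role. This suggests that a very small failure probability should remove the obstruction. The next result, proved in Appendix~\ref{app:approx}, confirms this.

\begin{theorem}\label{thm:approx}
Let $\eta,\tau,\delta_0\in(0,1]$. Every mechanism has a simulation with
\[
H(M\mid S)\le I+\log(1+I)+\frac6\eta+2\log\frac1\tau+\log\log\frac2{\delta_0}+5
\]
and the following property. For any neighbor relation and any $\eps,\delta\ge0$, if the mechanism satisfies $(\eps,\delta)$-DP, then the simulation satisfies $\big((1+\eta)\eps+\tau,\;e^\tau\delta+\delta_0\big)$-DP.
\end{theorem}

In comparison, \cite[Thm.~4.8]{ppr} gives $((1+\eta)\eps+\tau,\,2(\delta+\delta_0))$-DP provided that $\eta\le e^{-4.2}\delta_0\tau^2/\log(1/\delta_0)$. The resulting length bound contains a term of order at least $\log(1/\delta_0)/(\delta_0\tau^2)$. Our dependence on $\delta_0$ has the optimal order whenever $(1+\eta)\eps+\tau<2\eps$. To see this, apply Theorem~\ref{thm:central} with $n=\lfloor\log^{1/3}(1/\delta_0)\rfloor$.

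\section{Discussion: Dependence on the Mechanism}
PPR has one feature that the ranking scheme lacks. Its decoder needs only a reference distribution $Q$, and its encoder needs only $Q$ and the distribution $P_x$ to be sampled. The ranking scheme draws its candidates from $\omega$, which depends on the whole mechanism.

Some such dependence is unavoidable. Suppose a scheme that uses only $Q$ and $P_x$ turned every $\eps$-LDP mechanism into an $\eps'$-LDP simulation, where $\eps'<2\eps$. Applying this guarantee to each pair of neighboring databases, we would find that it also turns every central $\eps$-DP mechanism into an $\eps'$-DP simulation. By Theorem~\ref{thm:central}, its length could not be bounded in terms of $\eps$, $\eps'$, and $\max_xD(P_x\Vert Q)$.

Our results concern communication rather than computation. The encoder examines $N\ge e^{\cL}$ candidates, and sampling from $\omega$ may be hard. Also, Theorem~\ref{thm:central} is a worst-case statement, and particular central mechanisms may admit better simulations.

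\section{Conclusions}
We determined when exact compression must double the privacy parameter. The doubling is necessary in general for pure central DP, and it is avoidable for pure LDP and for approximate DP. In the local model, separating the upper and lower bounds on the information density leads both to an exact scheme and to a matching converse. The fixed-length cost of a mechanism is essentially its maximal leakage $\cL$, and its variable-length cost is essentially $I+\cL e^{\cL-\eps'}$.

\appendices
\section{Proof of Lemma~\ref{lem:admissible}}\label{app:admissible}
Let $G(J)=\bE\min\{K,J\}-\theta J$. The condition $F\ge\theta$ reads $\lambda G(J)\ge N(\theta-\pi)$. By~\eqref{eq:identities} and $(e^\eps-1)/\lambda=1-\zeta$, it is equivalent to
\begin{equation}\label{eq:adm}
G(J)\ge(1-\zeta)(1-\theta)N\pi .
\end{equation}
We first record one estimate. From $\gamma\log(1/\gamma)\le1-\gamma$ we get
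\[
\frac{\log(1/\gamma)}{\pi}\le\beta\,\frac{\log(1/\gamma)}{1-\gamma}\le\beta\Big(1+\log\frac1\gamma\Big).
\]
Since $\pi\le\log\frac1{1-\pi}$ and $\beta\ge1$, it follows that
\begin{equation}\label{eq:logs}
\log\frac1{1-\theta}=\log\frac1{1-\pi}+\log\frac1\gamma\le\beta\kappa\log\frac1{1-\pi}.
\end{equation}

(i) Let $J$ be the smallest integer with $\bP[K\le J]\ge1-\theta$. Using an auxiliary coin, choose an event $\cB$ of probability $1-\theta$ with $\{K<J\}\subseteq\cB\subseteq\{K\le J\}$. Then $\min\{K,J\}$ equals $K$ on $\cB$ and $J$ elsewhere, so $G(J)=(1-\theta)\bE[K\mid\cB]$. It suffices to show that
\begin{equation}\label{eq:cvar}
\bE[K\mid\cB]\ge(1-\zeta)N\pi ,
\end{equation}
which also forces $J\ge1$.

Suppose first that $N\ge e^\eps/\zeta^2$. By Cauchy--Schwarz and $\theta/(1-\theta)=e^\eps\pi/(1-\pi)$,
\[
\big|\bE[K\mid\cB]-N\pi\big|=\frac{|\mathrm{Cov}(K,\ind_\cB)|}{1-\theta}\le\sqrt{\frac{N\pi(1-\pi)\theta}{1-\theta}}=\pi\sqrt{Ne^\eps}\le\zeta N\pi .
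\]

Suppose next that $N\ge2\beta\kappa/\zeta^2$, and let $\mathrm{kl}$ denote the binary relative entropy. Write $K$ as a sum of $N$ independent bits. Their law given $\cB$ has density at most $1/(1-\theta)$ with respect to the product law. Superadditivity and convexity of relative entropy give
\[
N\,\mathrm{kl}\big(\bE[K\mid\cB]/N\,\big\Vert\,\pi\big)\le\log\frac1{1-\theta}.
\]
On the other hand, Taylor's formula yields
\begin{align*}
\mathrm{kl}\big((1-\zeta)\pi\,\Vert\,\pi\big)&=\int_0^1\frac{\zeta^2\pi^2(1-w)\,dw}{(\pi-w\zeta\pi)(1-\pi+w\zeta\pi)}\\
&\ge\zeta^2\int_0^1(1-w)\,\frac{\pi}{1-\pi+w\pi}\,dw\ \ge\ \frac{\zeta^2}2\log\frac1{1-\pi}.
\end{align*}
The last step is Chebyshev's integral inequality for two decreasing functions. If~\eqref{eq:cvar} failed, these two displays and~\eqref{eq:logs} would give $N\zeta^2/2<\beta\kappa$, a contradiction.

(ii) By~\eqref{eq:logs} and $N\ge2\beta\kappa$,
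\begin{equation}\label{eq:nomark}
(1-\pi)^N\le(1-\theta)^2 .
\end{equation}
Thus $G(1)=1-\theta-(1-\pi)^N\ge(1-\theta)\theta=(1-\theta)\beta\pi$. Now~\eqref{eq:adm} follows from $\beta\ge(1-\zeta)N$.

\section{Proof of Theorem~\ref{thm:fixed}(ii)}\label{app:fixed}
Let $\pi=1/(1+e^\eps)$ and let $d$ be large. The inputs are the subsets $x\subseteq[d]$ of size $\lfloor\pi d\rfloor$. The output lies in $[d]$, with $P_x(y)$ proportional to $e^\eps$ if $y\in x$ and to $1$ otherwise. This mechanism satisfies $\eps$-LDP. As $d\to\infty$, we have $\bP[Y\in X]\to1/2$ and $\beta\to1/(2\pi)$. All $o(1)$ terms below refer to this limit and are uniform over simulations.

Consider an $\eps'$-LDP simulation with $M=Y$, and fix $s$ outside a null set. Write $\min_xp(y\mid x,s)=c\,q(y)$, where $q$ is a pmf on $[d]$. Both $c$ and $q$ depend on $s$. Privacy gives
\begin{equation}\label{eq:sandwich}
c\,q(y)\le p(y\mid x,s)\le e^{\eps'}c\,q(y),\qquad e^{-\eps'}\le c\le1 .
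\end{equation}
Summing the upper bound over $x$, or the lower bound over its complement, we obtain
\[
\bP[Y\in x\mid x,s]\le\Phi(q(x)),\qquad \Phi(u)\coloneqq cu+\min\{\lambda cu,\,1-c\},
\]
where $q(x)=\sum_{y\in x}q(y)$.

Let $\xi\subseteq[d]$ contain each element independently with probability $\pi$. Obtain a uniform input $X$ from $\xi$ by adding or deleting uniformly chosen elements. Each $y$ lies in the symmetric difference with probability $O(d^{-1/2})$. As $\Phi$ is $e^{\eps'}$-Lipschitz, $\bE\Phi(q(X))=\bE\Phi(q(\xi))+o(1)$.

Put $R=q(\xi)-\pi$ and $\mu(s)=\bE|R|$. The variable $\chi=\frac12(1+\ind[R<0]-\bP[R<0])$ lies in $[0,1]$, with $\bE\chi=\frac12$ and $\bE[\chi R]=-\mu(s)/4$. We use $\min\{u,v\}\le\chi u+(1-\chi)v$ and then $\frac12-\pi=(1-\zeta)\lambda\pi/2$ to get
\[
\bE\Phi(q(\xi))\le c\pi+\lambda c\Big(\frac\pi2-\frac{\mu(s)}4\Big)+\frac{1-c}2=\frac12+\frac{\lambda c}4\big(2\zeta\pi-\mu(s)\big).
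\]
Averaging over $S$ and recalling that $\bP[Y\in X]\to1/2$, we conclude that
\begin{equation}\label{eq:fluct}
\bE\big[c\,(\mu(S)-2\zeta\pi)\big]\le o(1).
\end{equation}

Now suppose that $N$ messages suffice for all large $d$. Proposition~\ref{prop:converse} gives $N\pi\ge1/2$. The pmf $q$ has at most $N$ atoms, and $\bE|R|$ is a convex symmetric function of their masses. Hence $\mu(s)\ge\bE|K/N-\pi|$, where $K\sim\mathrm{Bin}(N,\pi)$. The variance $v$ of $K$ satisfies $v\ge N\pi/2\ge1/4$, so the fourth central moment of $K$ is at most $3v^2+v\le7v^2$. By H\"older's inequality, any bounded nonzero random variable $W$ satisfies
\begin{equation}\label{eq:holder}
\bE|W|\ge(\bE W^2)^{3/2}(\bE W^4)^{-1/2}.
\end{equation}
This gives $\mu(s)\ge\sqrt{v/7}/N\ge\sqrt{\pi/(14N)}$. Since $c\ge e^{-\eps'}$, \eqref{eq:fluct} forces $\sqrt{\pi/(14N)}\le2\zeta\pi$. Therefore $N\ge1/(56\zeta^2\pi)\ge e^\eps/(56\zeta^2)$.

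\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
The lower bound is Proposition~\ref{prop:converse}. For the upper bound, we start with two general facts. If $w_m>0$ are functions of $S$, then the inequalities of Gibbs and Jensen give
\begin{equation}\label{eq:gibbs}
H(M\mid S)\le\log\bE\sum_mw_m+\bE\log\frac1{w_M}.
\end{equation}
Also, $r\coloneqq r_X(Y)$ satisfies $\bE[1/r]\le1$, so
\begin{equation}\label{eq:logr}
\bE\log(1+r)=I+\bE\log(1+1/r)\le I+\log2 .
\end{equation}
Let $a=1/(1+I)$ and $\psi(u)=a(1+u)^{-1-a}$. This is a decreasing probability density on $(0,\infty)$, bounded by one.

We run the ranking scheme with a parameter $\eps_1\in[\eps,\eps')$ in place of $\eps$. This is allowed because the mechanism also satisfies $\eps_1$-LDP, and it changes neither $\beta$ nor $\omega$. Below, $\gamma,\pi,\theta,\kappa$, and $\zeta_1$ are computed from $\eps_1$, while $\zeta$ is computed from $\eps$.

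Define $T_i=U_i\,b(Z_i)$, which is a function of $S$. Since $d\omega=b\,dP_Y/\beta$, the variable $T_i$ has Lebesgue density at most $1/\beta$. If $M$ is marked, then~\eqref{eq:h} gives
\begin{equation}\label{eq:T}
T_M=V_M\,h_X(Y)\,b(Y)\le V_M\,r .
\end{equation}
We distinguish two cases according to the slack $t=\eta\eps$.

\emph{Case 1: $t<2\log(4+2\eps)$.} Let $\gamma_0=\beta e^{-\eps}\le1$, and define $\eps_1$ by
\[
e^{\eps'-\eps_1}=1+\frac{e^t-1}{1+\gamma_0\eps}.
\]
Take $N=\lceil2\beta\kappa/\zeta_1^2\rceil$ and $J$ from Lemma~\ref{lem:admissible}(i). The weights $w_i=1/N+(\beta/N)\psi(T_i)$ have expected sum at most $2$.

The message is unmarked with probability $1-F\le1-\theta\le\gamma$, and then $\log(1/w_M)\le\log(N/\beta)+\cL$. If it is marked, then $\log(1/w_M)\le\log(N/\beta)+\log(1/\psi(r))$ by~\eqref{eq:T}. Hence~\eqref{eq:gibbs} and~\eqref{eq:logr} give
\begin{align}
H(M\mid S)&\le\log2+\log\frac N\beta+\gamma\cL+\log(1+I)+(1+a)(I+\log2)\nonumber\\
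&\le I+\log(1+I)+\gamma\cL+\log\frac N\beta+1+2\log2 .\label{eq:case1}
\end{align}
By the choice of $\eps_1$, we have $\gamma\le\beta e^{-\eps'}+\gamma_0/(1+\gamma_0\eps)$. As $\cL\le\eps$, this implies
\begin{equation}\label{eq:gammaL}
\gamma\cL\le\cL e^{\cL-\eps'}+1 .
\end{equation}

It remains to bound $N/\beta$. Using $1/\zeta=(1-e^{-\eps'})/(1-e^{-t})$ and $e^t-1\ge t(1+t/2)$, we obtain
\[
\frac1{\zeta_1}=(1-e^{-\eps'})\Big(1+\frac{1+\gamma_0\eps}{e^t-1}\Big)\le\frac1\zeta+\frac{\gamma_0}{\eta(1+t/2)} .
\]
We have $\kappa\le2+2\eps$. We also have $\kappa\le2+t+\log(1/\gamma_0)$, which gives $\gamma_0\kappa\le2+t$ because $\gamma_0\log(1/\gamma_0)\le1-\gamma_0$. Therefore
\[
\frac{\kappa}{\zeta_1^2}\le\frac{2(2+2\eps)}{\zeta^2}+\frac4{\eta^2}.
\]
Now $1/\zeta\le2/\eta$ by~\eqref{eq:zeta_eta}, and $1/\zeta\le1/(1-e^{-t})\le2/\min\{t,1\}$. If $t\le1$, then
\[
\frac{2+2\eps}{\zeta^2}\le\frac8{\eta^2}+2\eps\cdot\frac2\eta\cdot\frac2t=\frac{16}{\eta^2}.
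\]
If $t>1$, then $\eps>1$ and $\eta\eps<2\log(6\eps)\le4\sqrt\eps$. Thus $\eps<16/\eta^2$, and $(2+2\eps)/\zeta^2\le4(2+2\eps)\le136/\eta^2$. Either way, $\kappa/\zeta_1^2\le276/\eta^2$, so $N/\beta\le553/\eta^2$. Substituting this and~\eqref{eq:gammaL} into~\eqref{eq:case1} proves the claim, since $\log553+2+2\log2<10$.

\emph{Case 2: $t\ge2\log(4+2\eps)$.} Take $\eps_1=\eps+\log(2+\eps)$, $N=\lceil2\beta\kappa\rceil$, and $J=1$. Then $\gamma\le1/(2+\eps)\le1/2$, and
\[
\frac N\beta\le5+2\log\frac1\gamma\le5+2\eps_1\le4(2+\eps)\le e^{\eps'-\eps_1}\le\frac{\lambda}{e^{\eps_1}-1}=\frac1{1-\zeta_1}.
\]
So $(N,1)$ is admissible by Lemma~\ref{lem:admissible}(ii). The weights $w_i=1/N+\psi(NT_i/\beta)$ have expected sum at most $2$.

Call the message \emph{regular} if it is marked and belongs to $\cA$. By the last display,
\[
\bP[M\notin\cA]\le\frac N{N+\lambda}\le\frac\beta{\beta+e^{\eps_1}-1}\le\gamma .
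\]
By~\eqref{eq:nomark}, the probability that no index is marked is at most $\gamma^2\le\gamma/2$. On irregular messages we use $w_M\ge1/N$. Their contribution to $\bE\log(1/w_M)$ is at most
\[
\frac32\,\gamma\log N\le\frac32\Big(\gamma\cL+\gamma\log\Big(5+2\log\frac1\gamma\Big)\Big)\le3 .
\]
Here we used $\gamma\cL\le1$ and $5+2\log z\le e^z$ for $z\ge2$.

For a regular message, $V_M=V_*\coloneqq\min_iV_i$, and~\eqref{eq:T} gives $1+NT_M/\beta\le(1+r)(1+NV_*/\beta)$. Furthermore,
\[
\bE V_*=\int_0^1(1-\pi v)^N\,dv\le\frac1{N\pi}.
\]
Since $\theta\ge1-\gamma\ge1/2$, Jensen's inequality gives $\bE\log(1+NV_*/\beta)\le\log(1+1/\theta)\le\log3$. Altogether,
\[
H(M\mid S)\le\log2+3+\log(1+I)+(1+a)(I+\log6)\le I+\log(1+I)+8 .
\]

\section{Proof of Proposition~\ref{prop:slack}}\label{app:slack}
We use the mechanism and notation of Appendix~\ref{app:fixed}. Now $\pi=1/3$, $e^{\eps'}\le4$, $c\in[1/4,1]$, and $\zeta\le2(2^\eta-1)\le2\eta$. By~\eqref{eq:fluct},
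\[
\bE\mu(S)\le8\zeta\pi+o(1)\le16\eta/3+o(1).
\]
For fixed $s$, we have $\bE R^2=\frac29\Vert q\Vert_2^2$ and $\bE R^4\le3(\bE R^2)^2+\frac29\Vert q\Vert_4^4\le\frac{15}2(\bE R^2)^2$. So~\eqref{eq:holder} gives $\mu(s)\ge\Vert q\Vert_2/6$, and hence $\bE\Vert q\Vert_2\le32\eta+o(1)$.

Under any prior, \eqref{eq:sandwich} implies $p(y\mid s)\le4q(y)$. Thus
\[
H(Y\mid S=s)\ge-\log\sum_yp(y\mid s)^2\ge-2\log(4\Vert q\Vert_2).
\]
By Jensen's inequality, $H(Y\mid S)\ge-2\log(128\eta+o(1))$. Since $2\log128<10$, the claim holds for large $d$.

\section{Proof of Theorem~\ref{thm:central}}\label{app:central}
Fix $\eps_0\in(\eps'/2,\eps)$ and let $d=n^2$. A database is an $n\times n$ matrix $x$ over $\mathbb Z_d$, whose rows are the records. For $i\in[n]$ and $y\in\mathbb Z_d$, define
\[
\sigma_i(x)=\sum_{l\ne i}x_{li},\qquad u(x,y)=\max_{i\in[n]}\Big(\ind[x_{ii}=y]+\ind[\sigma_i(x)=y]\Big).
\]
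The mechanism outputs $y$ with probability proportional to $e^{\eps_0u(x,y)}$.

For each $i$, replacing one row changes at most one of $x_{ii}$ and $\sigma_i(x)$. Hence it changes $u(x,y)$ by at most one. At most $2n$ outputs have $u(x,y)>0$, so the normalizing constant lies between $d$ and $d+2ne^{2\eps_0}$. The mechanism therefore satisfies $(\eps_0+O(1/n))$-DP, and thus $\eps$-DP for large $n$. The relative entropy of $P_x$ from the uniform distribution is at most $\eps_0\bE_{P_x}u(x,Y)=O(1/n)$. This proves (i).

Consider an $(\eps',\delta)$-DP simulation with $M=Y$. Let
\[
\Delta(s)=\max_{x,x',y}\big(p(y\mid x,s)-e^{\eps'}p(y\mid x',s)\big)_+ ,
\]
where $x,x'$ range over neighbors. For each such pair, privacy gives $\bE\sum_y(p(y\mid x,S)-e^{\eps'}p(y\mid x',S))_+\le\delta$. Therefore $\bE\Delta(S)\le d^{2n^2}\delta=o(1/d)$.

Let $Q_{i,y}$ be the uniform distribution on the databases with $x_{ii}=\sigma_i(x)=y$, and put
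\[
\rho(y,s)=\frac1n\sum_{i=1}^n\bE_{x\sim Q_{i,y}}\,p(y\mid x,s).
\]
These databases have $u(x,y)=2$, so exactness implies
\begin{equation}\label{eq:total}
\bE\sum_y\rho(y,S)\ge\frac{d\,e^{2\eps_0}}{d+2ne^{2\eps_0}}=e^{2\eps_0}-o(1).
\end{equation}
We now bound this sum from above. Fix $s$, let $p(y\mid s)$ be the average of $p(y\mid x,s)$ over uniform $x$, and let $\cC(s)$ consist of $n$ outputs with the largest values of $p(y\mid s)$.

First consider the outputs in $\cC(s)$. List them in a uniformly random order $y_1,\dots,y_n$, and draw $x$ uniformly subject to $\sigma_i(x)=y_i$ for all $i$. Form $x^{(i)}$ by replacing row $i$ of $x$ with a row whose $i$-th entry is $y_i$ and whose other entries are fresh and uniform.

Given the order, we claim that $x^{(i)}\sim Q_{i,y_i}$. Indeed, its columns are independent. Column $i$ is uniform subject to the two required equalities. In any column $j\ne i$, the only constraint was on the sum of the off-diagonal entries. One of these entries has been resampled, so the column is uniform. This proves the claim. Since $x^{(i)}$ differs from $x$ in at most one row,
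\[
\sum_{i=1}^np(y_i\mid x^{(i)},s)\le e^{\eps'}\sum_{i=1}^np(y_i\mid x,s)+n\Delta(s)\le e^{\eps'}+n\Delta(s).
\]
Each $y_i$ is uniform on $\cC(s)$, so taking expectations yields
\begin{equation}\label{eq:inside}
\sum_{y\in\cC(s)}\rho(y,s)\le e^{\eps'}+n\Delta(s).
\end{equation}

Next consider the other outputs. A sample from $Q_{i,y}$ can be obtained from a uniform database by overwriting $x_{ii}$ and one more entry of column $i$. This changes at most two rows, so
\begin{equation}\label{eq:outside}
\rho(y,s)\le e^{2\eps'}p(y\mid s)+(1+e^{\eps'})\Delta(s).
\end{equation}
Every $y\notin\cC(s)$ has $p(y\mid s)\le1/n$. By Markov's inequality, $\bP[Y\notin\cC(S)]\le H(Y\mid S)/\log n$. Combining this with~\eqref{eq:total}, \eqref{eq:inside}, and~\eqref{eq:outside} gives
\[
e^{2\eps_0}\le e^{\eps'}+e^{2\eps'}\,\frac{H(Y\mid S)}{\log n}+o(1).
\]
Thus (ii) holds with $c=\frac12e^{-2\eps'}(e^{2\eps_0}-e^{\eps'})>0$.

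\section{Proof of Theorem~\ref{thm:approx}}\label{app:approx}
We use the mapping and marking theorems, the Laplace functional, and the Campbell and Mecke formulas for Poisson processes~\cite{last}. Let
\[
\nu=27\tau^{-2}\log(2/\delta_0)\ge8,\qquad \varphi(u)=\eta(1+u)^{-1-\eta}.
\]
Then $\varphi$ is a decreasing probability density on $(0,\infty)$, bounded by one, and
\begin{equation}\label{eq:scaling}
\varphi(u/k)\le k^{1+\eta}\varphi(u),\qquad k\ge1 .
\end{equation}
The shared randomness is a Poisson process $(Z_i,T_i)_{i\ge1}$ on $\cY\times(0,\infty)$ with intensity $\nu\,P_Y(dy)\,dt$, indexed by increasing $T_i$. On input $x$, put $U_i=T_i/r_x(Z_i)$, with $\varphi(\infty)=0$, and let $W=\sum_i\varphi(U_i)$. The encoder sends $M=i$ with probability $\varphi(U_i)/W$, and the decoder outputs $Z_M$.

\emph{Exactness.} The points $(Z_i,U_i)$ with $U_i<\infty$ form a Poisson process with intensity $\nu\,P_x(dy)\,du$. Thus $\bE W=\nu$, and $0<W<\infty$ almost surely. Given the set of values $U_i$, the labels attached to them are independent with law $P_x$. The selection depends only on these values, so $Z_M\sim P_x$.

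\emph{Privacy.} Let $x,x'$ be neighbors, and use primes for quantities computed from $x'$. The function $\varphi(t/r)$ increases in $r$ and has integral $r$ over $t$. Therefore~\eqref{eq:scaling} and Campbell's formula give
\begin{align}
\bE\sum_i\big(\varphi(U_i)-e^{(1+\eta)\eps}\varphi(U_i')\big)_+
&\le\nu\iint\Big(\varphi\Big(\frac t{r_x}\Big)-\varphi\Big(\frac t{e^\eps r_{x'}}\Big)\Big)_+dt\,dP_Y\nonumber\\
&=\nu\int(r_x-e^\eps r_{x'})_+\,dP_Y\le\nu\delta .\label{eq:campbell}
\end{align}
Since $0\le\varphi\le1$, we have $\log\bE e^{zW}=\nu\int(e^{z\varphi}-1)\,du\le\nu(e^z-1)$ for all real $z$. By Chernoff's bound, each of the inequalities $W\ge(1-\tau/3)\nu$ and $W'\le(1+\tau/3)\nu$ fails with probability at most $e^{-\nu\tau^2/27}=\delta_0/2$. When both hold, $W'\le e^\tau W$ and $1/W\le e^\tau/\nu$, so
\[
\frac{\varphi(U_i)}W-e^{(1+\eta)\eps+\tau}\,\frac{\varphi(U_i')}{W'}\le\frac{e^\tau}\nu\big(\varphi(U_i)-e^{(1+\eta)\eps}\varphi(U_i')\big)_+ .
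\]
Together with~\eqref{eq:campbell}, this shows that
\[
\bE\sum_i\big(p(i\mid x,S)-e^{(1+\eta)\eps+\tau}p(i\mid x',S)\big)_+\le e^\tau\delta+\delta_0 ,
\]
which is the claimed guarantee.

\emph{Length.} We may assume that $I<\infty$. For $z\ge1$, \eqref{eq:scaling} and $\eta\le1$ give $\min\{1,z\varphi(u)\}\ge\varphi(u/\sqrt z)$. Using $1-e^{-v}\ge\frac12\min\{1,v\}$, we obtain $\int(1-e^{-z\varphi})\,du\ge\frac12\min\{z,\sqrt z\}$ for all $z>0$. Consequently,
\[
\bE\frac1W=\int_0^\infty\bE e^{-zW}\,dz\le\int_0^\infty\big(e^{-\nu z/2}+e^{-\nu\sqrt z/2}\big)dz=\frac2\nu+\frac8{\nu^2}\le\frac3\nu .
\]
By Mecke's formula,
\[
\bE\log(1+U_M)=\nu\int_0^\infty\varphi(u)\log(1+u)\,\bE\Big[\frac1{W+\varphi(u)}\Big]du\le3\int_0^\infty\varphi(u)\log(1+u)\,du=\frac3\eta .
\]
Finally, apply~\eqref{eq:gibbs} with $w_i=\psi(T_i)$, where $\psi$, $a$, and $r$ are as in Appendix~\ref{app:main}. These weights have expected sum $\nu$, and $1+T_M\le(1+r)(1+U_M)$. With~\eqref{eq:logr}, we get
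\begin{align*}
H(M\mid S)&\le\log\nu+\log(1+I)+(1+a)\Big(I+\log2+\frac3\eta\Big)\\
&\le I+\log(1+I)+\frac6\eta+\log\nu+1+\log2 .
\end{align*}
The theorem follows because $\log27+1+\log2<5$.

\begin{thebibliography}{99}
\bibitem{dwork} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith, ``Calibrating noise to sensitivity in private data analysis,'' in \emph{Proc. TCC}, 2006.
\bibitem{kasi} S.~P. Kasiviswanathan, H.~K. Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith, ``What can we learn privately?'' \emph{SIAM J. Comput.}, 2011.
\bibitem{harsha} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem{sfrl} C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, 2018.
\bibitem{ppr} Y.~Liu, W.-N. Chen, A.~\"Ozg\"ur, and C.~T. Li, ``Universal exact compression of differentially private mechanisms,'' in \emph{Proc. NeurIPS}, 2024, arXiv:2405.20782.
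\bibitem{shah} A.~Shah, W.-N. Chen, J.~Ball\'e, P.~Kairouz, and L.~Theis, ``Optimal compression of locally differentially private mechanisms,'' in \emph{Proc. AISTATS}, 2022, arXiv:2111.00092.
\bibitem{flamich} G.~Flamich, \"O.~S. G\"uner, Y.~Liu, and D.~G\"und\"uz, ``Scalable differentially private data compression via diffusion and stochastic codes,'' arXiv:2607.03392, 2026.
\bibitem{source} S.~Saeidian, L.~Grosse, P.~Sadeghi, M.~Skoglund, and T.~J. Oechtering, ``Information density bounds for privacy,'' arXiv:2407.01167, 2024.
\bibitem{bassily} R.~Bassily and A.~Smith, ``Local, private, efficient protocols for succinct histograms,'' in \emph{Proc. STOC}, 2015.
\bibitem{bun} M.~Bun, J.~Nelson, and U.~Stemmer, ``Heavy hitters and the structure of local privacy,'' in \emph{Proc. PODS}, 2018.
\bibitem{ft} V.~Feldman and K.~Talwar, ``Lossless compression of efficient private local randomizers,'' in \emph{Proc. ICML}, 2021.
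\bibitem{dql} A.~M. Shahmiri, C.~W. Ling, and C.~T. Li, ``Communication-efficient Laplace mechanism for differential privacy via random quantization,'' in \emph{Proc. ICASSP}, 2024.
\bibitem{kov} P.~Kairouz, S.~Oh, and P.~Viswanath, ``Extremal mechanisms for local differential privacy,'' \emph{J. Mach. Learn. Res.}, 2016.
\bibitem{isik} B.~Isik, W.-N. Chen, A.~\"Ozg\"ur, T.~Weissman, and A.~No, ``Exact optimality of communication-privacy-utility tradeoffs in distributed mean estimation,'' in \emph{Proc. NeurIPS}, 2023.
\bibitem{blanket} B.~Balle, J.~Bell, A.~Gasc\'on, and K.~Nissim, ``The privacy blanket of the shuffle model,'' in \emph{Proc. CRYPTO}, 2019.
\bibitem{ring} S.~Hill, F.~Alajaji, T.~Linder, and G.~Flamich, ``Rejection sampling is optimal for relative entropy coding,'' arXiv:2604.23076, 2026.
\bibitem{pml} S.~Saeidian, G.~Cervia, T.~J. Oechtering, and M.~Skoglund, ``Pointwise maximal leakage,'' \emph{IEEE Trans. Inf. Theory}, 2023.
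\bibitem{issa} I.~Issa, A.~B. Wagner, and S.~Kamath, ``An operational approach to information leakage,'' \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{privunit} A.~Bhowmick, J.~Duchi, J.~Freudiger, G.~Kapoor, and R.~Rogers, ``Protection against reconstruction and its applications in private federated learning,'' arXiv:1812.00984, 2018.
\bibitem{last} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\end{thebibliography}
\end{document}
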